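\documentclass[reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,fullpage}
\usepackage[breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\tr}{tr}
\newcommand{\heading}[1]{\smallskip\noindent\textbf{#1}}

\title{Sharp thresholds for the Oberwolfach problem in random regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

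\begin{document}

\begin{abstract}
We study which lists of $2$-factors can be prescribed in an edge-decomposition of the random regular graph $G(n,d)$.
For every fixed $d\ge 3$, we show that any list of $\lfloor d/2\rfloor$ factors of girth at least $(1+\eps)c_d\log n$ is realised with high probability, for an explicit constant $c_d$.
This constant is best possible for all $d\le 36$, and within a factor of two of best possible for every $d$.
The result is a common extension of the Hamilton decomposition theorem of Kim and Wormald and of the cycle factor threshold for cubic graphs found by Kahn, Lubetzky and Wormald.
Moreover, the edge-disjoint union of random copies of the prescribed factors is contiguous to $G(n,d)$.
For even $n$ and $\omega(1)=d\le n^{1/10}$, girth $\eps\log n$ suffices for a decomposition.
Our proof evaluates a second moment through the representation theory of symmetric groups.
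\end{abstract}

\maketitle

\section{Introduction}

A sparse random regular graph has no edges to spare, and yet it can be taken apart into spanning structures in many ways.
Robinson and Wormald~\cite{RW94} proved that $G(n,d)$ is Hamiltonian with high probability (whp) for every fixed $d\ge3$.
Their method led to the discovery that $G(n,d)$ is contiguous to a union of random edge-disjoint perfect matchings~\cite{Jan95,MRRW97}, and to the theorem of Kim and Wormald~\cite{KW01} that it has a Hamilton decomposition.
Statements of this kind are the counterpart of sprinkling for regular graphs, since they allow the graph to be exposed one simple layer at a time.
Hollom, Lichev, Mond, Portier and Wang~\cite{HLMPW} recently carried the decomposition into random perfect matchings over to degrees as large as $n^{1/10}$.

It is natural to ask which layers may be prescribed.
For bounded $d$, a first moment computation rules out any given regular spanning subgraph of degree at least three, so for regular layers this is a question about $2$-factors.
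In the complete graph, it is the (generalised) Oberwolfach problem.
That problem goes back to Ringel in 1967 and was solved for large $n$ by Glock, Joos, Kim, K\"uhn and Osthus~\cite{GJKKO} and by Keevash and Staden~\cite{KS22}, with absorption methods designed for dense graphs.
In $G(n,d)$ with fixed $d$, the closest earlier results concern:
\begin{itemize}
\item decompositions into Hamilton cycles~\cite{KW01},
\item $2$-factors whose cycle lengths are themselves random~\cite{AH26,GJKW,Rob96},
\item a single $C_\ell$-factor in the random cubic graph. Here Kahn, Lubetzky and Wormald~\cite{KLW17} showed that the threshold is at $\ell\sim\log n/\log(2/\sqrt3)$, and even determined it to within two values.
\end{itemize}
Their proof is a delicate second moment computation with one constraint on cycle lengths, the complement of the factor being an unconstrained perfect matching.
For $d\ge4$, a decomposition has to meet several such constraints at once, and its last factor is determined by the others.

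Our first result treats every fixed degree and arbitrary lists of factors. Define
\[
\gamma_d=\frac{d!}{d^{d/2}},\qquad
c_d^-=\frac{\lfloor d/2\rfloor}{\log\gamma_d},\qquad
c_d^+=\max\Big\{c_d^-,\ \frac{2}{\log(d-1)}\Big\}.
\]
We say that a $d$-regular graph \emph{decomposes into} the $2$-regular graphs $F_1,\dots,F_{\lfloor d/2\rfloor}$ if it contains edge-disjoint spanning copies of them.
These copies cover all edges when $d$ is even, and all but a perfect matching when $d$ is odd.

\begin{theorem}\label{thm:main}
Fix $d\ge3$ and $\eps>0$, and consider $n$ with $dn$ even.
\begin{enumerate}
\item[(a)] If $F_1,\dots,F_{\lfloor d/2\rfloor}$ are $2$-regular graphs on $n$ vertices of girth at least $(1+\eps)c_d^+\log n$, then whp $G(n,d)$ decomposes into $F_1,\dots,F_{\lfloor d/2\rfloor}$.
\item[(b)] If $\ell\le(1-\eps)c_d^-\log n$, then whp $G(n,d)$ does not decompose into $C_\ell$-factors.
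\end{enumerate}
\end{theorem}

Direct evaluation gives $c_d^+=c_d^-$ for $3\le d\le36$, so in this range Theorem~\ref{thm:main} determines the sharp threshold.
For example, a random $4$-regular graph splits into two $C_\ell$-factors, where $\ell$ divides $n$, as soon as $\ell/\log n$ passes $2/\log(3/2)\approx4.93$.
For every $d$ we have $c_d^+<2c_d^-$ (Lemma~\ref{lem:gamma}), and $c_d^-\sim1/\log d$ as $d\to\infty$.

Part~(a) follows from a statement about distributions: once the factors are superposed, their cycle lengths are forgotten.
Write $\mu_d$ for the law of $G(n,d)$ and $\mu_F$ for the law of a uniformly random copy of $F$ on $[n]$.
The operation $\oplus$ takes the union of independent random graphs conditioned on being edge-disjoint.

\begin{theorem}\label{thm:tv}
Under the assumptions of Theorem~\ref{thm:main}(a), set $t=\lfloor d/2\rfloor$. There is $c=c(d,\eps)>0$ such that
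\[
\dtv\big(\mu_{F_1}\oplus\dots\oplus\mu_{F_t},\ \mu_{C_n}\oplus\dots\oplus\mu_{C_n}\big)=O(n^{-c}),
\]
where both sums have $t$ terms, and a further term $\mu_1$ if $d$ is odd.
In particular, the first distribution is contiguous to $\mu_d$.
\end{theorem}

By combining Theorem~\ref{thm:main} with the work of Hollom, Lichev, Mond, Portier and Wang, we also reach growing degrees.

\begin{theorem}\label{thm:growing}
Fix $\eps>0$, and consider $n$ even and $\omega(1)=d\le n^{1/10}$.
If $F_1,\dots,F_{\lfloor d/2\rfloor}$ are $2$-regular graphs on $n$ vertices of girth at least $\eps\log n$, then whp $G(n,d)$ decomposes into $F_1,\dots,F_{\lfloor d/2\rfloor}$.
\end{theorem}

For large fixed $d$ we do not close the gap between the two parts of Theorem~\ref{thm:main}. We expect the lower bound to be correct.

\begin{conjecture}\label{conj}
Theorem~\ref{thm:main}(a) holds with $c_d^-$ in place of $c_d^+$ for every $d\ge3$.
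\end{conjecture}

\heading{Outline of the main ideas.}
We show that the densities of the two models in Theorem~\ref{thm:tv} are close in $L^2$.
Two decompositions of the same graph cut it into an array of pieces, where the piece $(i,j)$ lies in factor $i$ of the first decomposition and in factor $j$ of the second.
Given their degrees, the pieces are independent, and each row and each column of the array has to have a prescribed cycle type.
We never compute the probability of this event.

Instead, we use the fact that a cycle type does not depend on vertex labels.
The indicator of a cycle type, viewed as a matrix indexed by one piece and by the rest of its row, therefore commutes with a large symmetric group.
Its singular values have high multiplicity, which forces them to be small.
This use of multiplicities is due to Sarnak and Xue~\cite{SX91} and to Gowers~\cite{Gow08}; see also Gamburd~\cite{Gam06} for an application of characters to random regular graphs.

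It remains to control the representations of small dimension.
Proposition~\ref{prop:exp} shows that, on the exponential scale, they only detect cycles shared by the two decompositions.
The resulting optimisation problem is solved for all $d$ at once by a permanent inequality of Carlen, Lieb and Loss~\cite{CLL06}.
Proposition~\ref{prop:flat} deals with the representations close to the trivial one by merging the cycles of a factor into a Hamilton cycle.
As in~\cite{KLW17}, a renewal estimate is needed here.
We arrange the merges so that the estimate has to be precise only for cycles of length $O(\log n)$, where a crude Fourier bound suffices.

\heading{Organisation of the paper.}
Section~\ref{sec:prelims} collects notation and tools.
Section~\ref{sec:technical} contains the second moment estimate.
We deduce Theorems~\ref{thm:main} and~\ref{thm:tv} in Section~\ref{sec:fixed} and Theorem~\ref{thm:growing} in Section~\ref{sec:growing}.
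Open problems are discussed in Section~\ref{sec:conclusion}.

\section{Notation and preliminaries}\label{sec:prelims}

\subsection{Notation and terminology}

Logarithms are natural and $0^0=1$; in particular, $\gamma_0=\gamma_1=\gamma_2=1$.
The letters $c$ and $C$ denote positive constants which may change from line to line.
For functions on a finite set, $\|\cdot\|$ is the $L^2$ norm with respect to the uniform probability measure.
Two sequences of distributions are \emph{contiguous} if the same events hold whp in both.
We write $\nu_d=\mu_1\oplus\dots\oplus\mu_1$, with $d$ terms.

\heading{Pairings.}
A \emph{pairing of degree $a$} is a perfect matching on the set of \emph{points} $[n]\times[a]$.
It projects to an $a$-regular multigraph on $[n]$.
For fixed $d$, a uniform pairing of degree $d$ is simple with probability $\Omega(1)$, and conditionally on this event it projects to $G(n,d)$.
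The number of perfect matchings on an even number $N\ge0$ of points is
\begin{equation}\label{eq:M}
M(N)=(N-1)!!=\Theta\big((N/\e)^{N/2}\big).
\end{equation}

\heading{Representations.}
We use the hook length formula and the branching rule, for which we refer to~\cite{Sag01}.
The irreducible representations of $\Sym([m])$ are indexed by the Young diagrams $\lambda$ with $m$ cells, and $\dim\lambda$ is the number of standard tableaux of shape $\lambda$.
There are $\e^{O(\sqrt m)}$ such diagrams.
The \emph{depth} of $\lambda$ is $m-\max\{\lambda_1,\lambda_1'\}$, where $\lambda_1$ and $\lambda_1'$ are the lengths of its first row and first column.

\subsection{Preliminary results}

\subsubsection{Results from the literature}
The first theorem is part of the classical contiguity theory; see~\cite{KW01} and~\cite[Section~4.3]{Wor99}.

\begin{theorem}\label{thm:classical}
Fix $d\ge3$. The distribution $\mu_d$ is contiguous to the $\oplus$-sum of $\lfloor d/2\rfloor$ copies of $\mu_{C_n}$ and, if $d$ is odd, one copy of $\mu_1$.
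For even $n$, it is also contiguous to $\nu_d$.
\end{theorem}

The next three facts are, in order, Theorem~1.5, the estimate established in the proof of Corollary~2.9 (from McKay's formula~\cite{McK85}), and a consequence of Lemma~2.10 in~\cite{HLMPW}.

\begin{theorem}[\cite{HLMPW}]\label{thm:HLMPW}
In parts (a) and (b), let $n$ be even and $3\le d\le n^{1/10}$.
\begin{enumerate}
\item[(a)] Every event which holds whp under $\nu_d$ holds whp under $\mu_d$.
\item[(b)] For fixed $m<d$, all $m$-tuples of edge-disjoint perfect matchings of $K_n$ have the same number of extensions to a $d$-tuple of edge-disjoint perfect matchings, up to a factor $1+O(d^3/n)$.
\item[(c)] Independent random copies on $[n]$ of boundedly many regular graphs of bounded degree are edge-disjoint with probability $\Omega(1)$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Theorem 1.1 in~\cite{CLL06}]\label{thm:CLL}
If an $m\times m$ matrix $A$ has rows $A_1,\dots,A_m$, then $|\per A|\le\gamma_m\prod_i|A_i|$, where $|A_i|$ is the Euclidean norm.
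If $m\ge3$, no row is zero and equality holds, then within each row all entries have the same modulus.
\end{theorem}

\subsubsection{Other preliminary results}

\begin{lemma}\label{lem:gamma}
For $d\ge3$ and $1\le r\le t=\lfloor d/2\rfloor$, we have $\gamma_d^{r/t}\le\gamma_d/\gamma_{d-2r}$. Moreover, $\gamma_d^{1/t}<d-1$.
\end{lemma}
\begin{proof}
The ratio $\gamma_j/\gamma_{j-2}=(j-1)(1-2/j)^{j/2-1}$ equals $1$, $2/\sqrt3$, $3/2$ for $j=2,3,4$.
For real $j\ge4$, its logarithmic derivative is at least $\frac1{j-1}+\frac1j-\frac1{j-2}>0$, so the ratios increase.
Now $\gamma_d$ is a product of $t$ such ratios and $\gamma_d/\gamma_{d-2r}$ is the product of the $r$ largest of them.
The case $r=1$ gives the last claim.
\end{proof}

We identify a function $\varphi$ on a product $X\times Y$ of finite sets with the operator $h\mapsto\E_y\varphi(\cdot,y)h(y)$.
Its operator norm satisfies $\|\varphi\|_{\mathrm{op}}\le\|\varphi\|$.
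The following lemma is the multiplicity argument of~\cite{Gow08,SX91}.

\begin{lemma}\label{lem:mult}
Let a finite group act on $X$ and $Y$, and let $\varphi$ be invariant under the diagonal action.
If the functions $\varphi(\cdot,y)$ lie in a sum of irreducible subrepresentations of $L^2(X)$ of dimension at least $m$, then $\|\varphi\|_{\mathrm{op}}\le m^{-1/2}\|\varphi\|$.
\end{lemma}
\begin{proof}
The positive semidefinite operator $\varphi\varphi^*$ has trace $\|\varphi\|^2$ and commutes with the group.
Hence each of its nonzero eigenvalues has multiplicity at least $m$.
\end{proof}

\begin{lemma}\label{lem:array}
Let $(X_{ij})_{i,j\in[k]}$ be independent uniform elements of finite sets.
For all $i$ and $j$, let $\varphi_i$ be a function of row $i$ and $\varphi_j'$ a function of column $j$. Then
\[
\Big|\E\prod_i\varphi_i\prod_j\varphi_j'\Big|\le\|\varphi_1\|_{\mathrm{op}}\prod_{i\ge2}\|\varphi_i\|\prod_j\|\varphi'_j\|,
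\]
where the two arguments of $\varphi_1$ are $X_{11}$ and the rest of the first row.
\end{lemma}
\begin{proof}
View each $\varphi_i$ as an operator from functions of $(X_{ij})_{j\ge2}$ to functions of $X_{i1}$.
The expectation equals $\langle\varphi_1',(\varphi_1\otimes\dots\otimes\varphi_k)\prod_{j\ge2}\varphi_j'\rangle$.
Operator norms multiply under tensor products, and $\|\prod_{j\ge2}\varphi'_j\|=\prod_{j\ge2}\|\varphi_j'\|$ by independence.
\end{proof}

\begin{lemma}\label{lem:young}
Let $\lambda$ be a diagram with $m$ cells and depth $s$.
\begin{enumerate}
\item[(a)] If $s\le m/2$, then $\dim\lambda\ge\binom{m-s}{s}$. In general, $\dim\lambda\ge2^{\min\{s,m/16\}-1}$.
\item[(b)] Suppose that $s\le m/4$, and let $S$ contain each element of $[m]$ independently with probability $\tau\le1/8$.
Let $\chi$ be the trivial character if $\lambda_1=m-s$ and the sign character otherwise.
Let $N_S$ be its multiplicity in the restriction of $\lambda$ to $\Sym([m]\setminus S)$.
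Then $\E[N_S\one_{|S|\le m/2}]\ge\frac12\tau^s\dim\lambda$.
\item[(c)] Let $\lambda^\circ$ consist of the cells of $\lambda$ in its first $r$ rows or first $r$ columns, and let $q$ be the number of other cells.
Then $\dim\lambda\ge(qr/(2\e m))^q$.
In the restriction of $\lambda$ to $\Sym([m-q])$, the $\lambda^\circ$-isotypic component has dimension at least $\dim\lambda/\binom mq$.
\end{enumerate}
\end{lemma}
\begin{proof}
By transposing, assume that $\lambda_1=m-s$. Let $\bar\lambda$ be $\lambda$ without its first row.

(a) Place $1,\dots,s$ in the first row. Any $s$ of the remaining entries can then be placed in $\bar\lambda$, which proves the first bound.
If $\lambda_1\le m/8$, all hooks have length at most $m/4$, so $\dim\lambda\ge(4/\e)^m$.
Otherwise, apply the first bound to a subdiagram with the same first row and $\min\{s,\lfloor\lambda_1/2\rfloor\}$ further cells.

(b) For $|S|\le m/2$, the branching rule gives $N_S=\binom{|S|}s\dim\bar\lambda$, while $\dim\lambda\le\binom ms\dim\bar\lambda$. Moreover,
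\[
\E\Big[\binom{|S|}s\one_{|S|\le m/2}\Big]=\binom ms\tau^s\,\Prob\big(s+\mathrm{Bin}(m-s,\tau)\le m/2\big),
\]
and the last probability is at least $1/2$ by Markov's inequality.

(c) The other cells form a diagram $\lambda^*$ whose hooks have length at most $2m/r$.
Hence $\dim\lambda\ge\dim\lambda^*\ge q!\,(r/2m)^q$.
The isotypic component has dimension $\dim\lambda^\circ\dim\lambda^*$.
Finally, $\dim\lambda\le\binom mq\dim\lambda^\circ\dim\lambda^*$, since a tableau is determined by its set of entries in $\lambda^*$ and by the relative orders on the two parts.
\end{proof}

We apply parts (b) and (c) through Schur's lemma.
Let $\Pi$ be a random orthogonal projection in the group algebra whose law is invariant under conjugation.
Then $\E\Pi$ acts on each irreducible representation $\lambda$ as a scalar $\alpha_\lambda\ge0$, equal to the expected rank of $\Pi$ on $\lambda$ divided by $\dim\lambda$.
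Consequently, the $\lambda$-isotypic component $f^\lambda$ of a vector $f$ in any unitary representation satisfies
\begin{equation}\label{eq:schur}
\alpha_\lambda\|f^\lambda\|^2\le\E\|\Pi f\|^2.
\end{equation}

\section{Main technical result: superposition forgets cycle lengths}\label{sec:technical}

Throughout this section, fix $d\ge3$ and set $t=\lfloor d/2\rfloor$, $k=\lceil d/2\rceil$ and $\beta=1/(d-1)$.
Let $a_1=\dots=a_t=2$, and let $a_k=1$ if $d$ is odd. Fix $\kappa>1$ with
\begin{equation}\label{eq:kappa}
\kappa^t<\gamma_d\qquad\text{and}\qquad\kappa^2\beta<1,
\end{equation}
and set $g=\lceil\log n/\log\kappa\rceil$.
A $2$-regular graph on $n$ vertices is \emph{admissible} if its girth is at least $g$.
All estimates are uniform over admissible graphs.

For a $2$-regular graph $F$, define a function on pairings of degree two by
\begin{equation}\label{eq:f}
f_F(A)=b_n|\Aut F|\,\one_{A\cong F},\qquad b_n=\frac{M(2n)}{2^nn!}=\Theta(n^{-1/2}).
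\end{equation}
This is the density of a uniform pairing conditioned on being isomorphic to $F$.
If $F$ has $m$ cycles, then $f_F\le m!\,(2n/m)^m\le(2n)^m$, which is $\e^{O(n)}$ when $F$ is admissible.

A \emph{splitting} is a map $\sigma\colon[n]\times[d]\to[k]$ which takes each value $i$ on exactly $a_i$ points of every vertex.
A pairing $G$ of degree $d$ \emph{respects} $\sigma$ if $\sigma$ is constant on its pairs.
In that case, $\sigma$ decomposes $G$ into pairings $A_1,\dots,A_k$ of degrees $a_1,\dots,a_k$.
By~\eqref{eq:M}, the expected number of splittings respected by a uniform pairing is
\begin{equation}\label{eq:Z}
Z=\Big(\frac{d!}{2^t}\Big)^n\frac{\prod_iM(a_in)}{M(dn)}=\Theta(\gamma_d^n).
\end{equation}
For isomorphism-invariant functions $f_1,\dots,f_t$, define
\[
Y(f_1,\dots,f_t)(G)=\frac1Z\sum_{\sigma\text{ respected by }G}\ \prod_{i=1}^tf_i(A_i).
\]

\begin{proposition}\label{prop:main}
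For admissible $F_1,\dots,F_t$, we have
$\|Y(f_{F_1},\dots,f_{F_t})-Y(f_{C_n},\dots,f_{C_n})\|=O(n^{-c})$.
\end{proposition}

\subsection{Reduction to three estimates}
For splittings $\sigma,\sigma'$, let $N_{ij}$ be the number of points at which $(\sigma,\sigma')$ takes the value $(i,j)$.
We only consider pairs for which all $N_{ij}$ are even.
A uniform pairing respecting both splittings consists of independent uniform matchings $X_{ij}$ on these sets of points. Thus
\begin{equation}\label{eq:second}
\|Y(f_1,\dots,f_t)\|^2=\sum_{\sigma,\sigma'}w(\sigma,\sigma')\,Q(\sigma,\sigma'),
\end{equation}
where
\[
w(\sigma,\sigma')=\frac{\prod_{i,j}M(N_{ij})}{M(dn)Z^2},\qquad
Q(\sigma,\sigma')=\E\prod_{i=1}^tf_i\Big(\bigcup_{j=1}^kX_{ij}\Big)\prod_{j=1}^tf_j\Big(\bigcup_{i=1}^kX_{ij}\Big).
\]

Each of the $2t$ factors in $Q$ is a function on a space of the following kind.
There are $n$ vertices with two points each, and the points have colours in $[k]$.
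In a row the colours are given by $\sigma'$, and in a column by $\sigma$.
The \emph{class} of a vertex is the multiset $u=\{j,j'\}$ of the colours of its points.
The set $U$ of possible classes consists of all such multisets, except $\{k,k\}$ when $d$ is odd.
A class is \emph{mixed} if $j\neq j'$.
Let $W_u$ be the set of vertices of class $u$, and call the vector $\bn$ with entries $n_u=|W_u|$ the \emph{profile}.
Write $2e_j$ for the number of points of colour $j$, and $\Omega(\bn)$ for the set of pairings which only join points of equal colour.
From now on, the norm of a function such as $f_F$ is taken on $\Omega(\bn)$.

For a mixed class $u$, let $\Sym(W_u)$ act on $\Omega(\bn)$ by permuting only the points of the smaller colour at the vertices of $W_u$.
We call these the \emph{moved} points.
In other words, the vertices of $W_u$ are cut in half and the halves are glued together anew.
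Let $\Gamma$ be the product of these groups over all mixed classes.
Its irreducible representations are indexed by tuples $\bl=(\lambda^u)$, and every function has an isotypic decomposition $f=\sum_{\bl}f^{\bl}$.

For $0\le m\le e$, define
\[
\psi(m,e)=\max_{0\le b\le m}\kappa^b\binom mb\Big(\frac be\Big)^b\Big(1-\frac be\Big)^{e-b},
\qquad\Psi(\bn)=\prod_{j=1}^t\psi(n_{\{j,j\}},e_j),
\]
with $\psi(0,0)=1$. The expression being maximised is at most $\kappa^b\binom mb/\binom eb$. Therefore
\begin{equation}\label{eq:psi}
\psi(m,e)\ge1,\quad\text{with equality if }\kappa m\le e.
\end{equation}

\begin{proposition}\label{prop:exp}
Fix $K_0>0$. Uniformly over all profiles $\bn$, admissible $F$ and tuples $\bl$ with $\max_u\dim\lambda^u\le\e^{K_0n}$,
\[
\|f_F^{\bl}\|^2\le\e^{o(n)}\Psi(\bn).
\]
\end{proposition}

Next, we single out the profiles which dominate~\eqref{eq:second}.
Let $\rho_u>0$ be the probability that two given points of a vertex receive the multiset $u$ under a uniform splitting.
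A profile is \emph{typical} if $|n_u/n-\rho_u|\le\eta$ for all $u\in U$.
A pair $(\sigma,\sigma')$ is \emph{typical} if all its $2t$ profiles are.
With a typical profile we associate the $k\times k$ matrices
\[
P(j,j')=\frac{(1+\one_{j=j'})\,n_{\{j,j'\}}}{2e_j},\qquad
P_0(j,j')=\begin{cases}P(j,j)&\text{if }j=j',\\ \tau P(j,j')&\text{otherwise.}\end{cases}
\]
The matrix $P$ is stochastic and reversible.
When $\bn=n\rho$, its entries are $(a_{j'}-\one_{j=j'})/(d-1)$, and its eigenvalues are $1$, which is simple, and $-\beta$.
Fix $\beta<\theta_0<\theta<\kappa^{-2}$. Then choose $0<\eta<\min_u\rho_u/2$ and $0<\tau\le1/8$ so small that, for every typical profile, the row sums of $P_0$ and the moduli of the other $k-1$ eigenvalues of $P$ are at most $\theta_0$.
By these choices and~\eqref{eq:psi},
\begin{equation}\label{eq:typ}
\theta^g\le n^{-2-c},\qquad\text{and}\qquad\Psi(\bn)=1\ \text{ for typical }\bn.
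\end{equation}

Given $S\subseteq[n]$, call a vertex \emph{free} if its class is mixed and it is not in $S$.
Call a cycle \emph{frozen} if it has no free vertex.
Let $\Gamma_S\le\Gamma$ be the subgroup which moves only free vertices, and let $T_S$ be the operator which averages over $\Gamma_S$.
The set $S$ is \emph{good} if it contains at most half of each mixed class.
For a random set $S$ containing each vertex independently with probability $\tau$, define the seminorm
\[
\|f\|_*^2=\E_S\big[\one_{S\text{ good}}\,\|T_Sf\|^2\big].
\]

\begin{proposition}\label{prop:flat}
For typical profiles and admissible $F$, we have $\|f_{C_n}\|_*=O(1)$ and $\|f_F-f_{C_n}\|_*=O(n^{-c})$.
\end{proposition}

Finally, let $m_{ij}$ be the number of vertices which have two points with value $(i,j)$, and set
$\Psi(\sigma,\sigma')=\prod_{i,j\le t}\psi(m_{ij},N_{ij}/2)$.
This is the product of $\Psi(\bn)$ over the $t$ row profiles, and also over the $t$ column profiles.

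\begin{proposition}\label{prop:weights}
We have $\sum w(\sigma,\sigma')=O(1)$.
The sum of $w(\sigma,\sigma')\Psi(\sigma,\sigma')$ over the pairs which are not typical is $O(\e^{-cn})$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:main} assuming Propositions~\ref{prop:exp}--\ref{prop:weights}]
By multilinearity, it suffices to bound~\eqref{eq:second} when one of the functions is $f_F-f_{C_n}$ and each of the others is the density of an admissible graph.
Fix $(\sigma,\sigma')$ and expand each of the $2t$ factors of $Q$ into isotypic components. This gives $\e^{O(\sqrt n)}$ terms.

Consider a component $f^{\bl}$ and a class $u=\{j,j'\}$ with $j<j'$.
Applying the same permutation of $W_u$ to the points of both colours merely relabels vertices.
It fixes $f$ and commutes with the isotypic projections, so it fixes $f^{\bl}$.
We may therefore apply Lemma~\ref{lem:mult} to $f^{\bl}$, with the matching of colour $j$ as the first argument and the other matchings as the second.
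Lemma~\ref{lem:array} is symmetric under permuting and exchanging rows and columns; for odd $d$, we apply it with the constant function $1$ in row $k$ and column $k$.
It follows that each term has modulus at most
\begin{equation}\label{eq:term}
(\text{largest dimension of a diagram in the term})^{-1/2}\times(\text{product of the norms of its $2t$ components}).
\end{equation}
All norms are $\e^{O(n)}$. So, for a large constant $K_0$, the terms containing a diagram of dimension above $\e^{K_0n}$ contribute $O(\e^{-n})$ in total.
Applying Proposition~\ref{prop:exp} to the other terms gives $|Q(\sigma,\sigma')|\le\e^{o(n)}\Psi(\sigma,\sigma')$.
By Proposition~\ref{prop:weights}, it remains to show that $|Q(\sigma,\sigma')|=O(n^{-c})$ for typical pairs.

For such a pair, all classes have size $\Omega(n)$.
We group the terms by the largest depth $s$ of a diagram in them. Let $\delta>0$ be a small constant.

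\heading{Case 1: $s>\delta n$.}
By Lemma~\ref{lem:young}(a), some diagram has dimension at least $\e^{cn}$.
In the terms not already discarded, all norms are $\e^{o(n)}$ by Proposition~\ref{prop:exp} and~\eqref{eq:typ}.
The total contribution is $\e^{-\Omega(n)}$ by~\eqref{eq:term}.

\heading{Case 2: $1\le s\le\delta n$.}
Given $\bl$, let $\chi$ be the product of the characters from Lemma~\ref{lem:young}(b).
Let $\Pi_S$ be the projection onto the $\chi$-isotypic component for $\Gamma_S$ if $S$ is good, and zero otherwise.
For $f\ge0$ we have $|\Pi_Sf|\le T_Sf$ pointwise.
Hence~\eqref{eq:schur} and Proposition~\ref{prop:flat} give, for every admissible $F'$,
\[
\|f_{F'}^{\bl}\|^2\le(2\tau^{-s})^{|U|}\|f_{F'}\|_*^2\le C^s.
\]
There are at most $C^s$ terms with a given value of $s$, and each contains a diagram of dimension at least $(cn/s)^s$.
These constants do not depend on $\delta$.
For small enough $\delta$, the total contribution is at most $\sum_{1\le s\le\delta n}(Cs/n)^{s/2}=O(n^{-1/2})$.

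\heading{Case 3: $s=0$.}
There are $O(1)$ terms, and all their representations are one-dimensional.
Note that $\|T_\emptyset f\|\le\|T_Sf\|$ for every $S$, so $\|T_\emptyset f\|=O(\|f\|_*)$.
Since $|f_{F'}^{\bl}|\le T_\emptyset f_{F'}$, all components have norm $O(1)$.
It suffices to show that $\|(f_F-f_{C_n})^{\bl}\|=O(n^{-c})$.
For the trivial representation, this follows from Proposition~\ref{prop:flat}.

For the others, let $\mathcal R$ be the set of pairings in which, for some mixed class, no two of its moved points are paired.
Exposing pairs one at a time shows that $\Prob(\mathcal R)\le\e^{-cn}$.
A pairing outside $\mathcal R$ is fixed by a transposition in every $\Sym(W_u)$, so $f^{\bl}$ vanishes there.
Thus, for $F'\in\{F,C_n\}$,
\[
\|f_{F'}^{\bl}\|\le\|\one_{\mathcal R}T_\emptyset f_{F'}\|\le\|T_\emptyset(f_{F'}-f_{C_n})\|+O(\sqrt n)\,\Prob(\mathcal R)^{1/2}=O(n^{-c}).\qedhere
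\]
\end{proof}

\subsection{The weights}

\begin{proof}[Proof of Proposition~\ref{prop:weights}]
Bound each maximum in the definition of $\Psi(\sigma,\sigma')$ by the sum over $b=b_{ij}$.
We interpret $\binom{m_{ij}}{b_{ij}}$ as the number of ways to \emph{mark} $b_{ij}$ of the $m_{ij}$ couples of points which share a vertex and have value $(i,j)$.
There are polynomially many choices of the totals $(N_{ij},b_{ij})$. Fix one, and set
\[
y_{ij}=\sqrt{\frac{N_{ij}-2b_{ij}}{dn}},\qquad x_{ij}=\frac{2b_{ij}}{dn},
\]
where $b_{ij}=0$ if $\max\{i,j\}>t$.
The matrix $(y_{ij}^2+x_{ij})$ has row and column sums $a_1/d,\dots,a_k/d$.
Give weight $y_{ij}$ to each unmarked point with value $(i,j)$, and weight $\kappa x_{ij}$ to each marked couple with that value.
By~\eqref{eq:M} and~\eqref{eq:Z}, a marked pair of splittings with the given totals contributes $O(\gamma_d^{-2n})$ times the product of these weights.

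Let $R(x,y)$ be the total weight of all marked configurations at one vertex.
The contribution of any set of marked pairs with the given totals is therefore
\begin{equation}\label{eq:tilt}
O\big((R(x,y)/\gamma_d^2)^n\big)\times(\text{the probability of that set}),
\end{equation}
where the vertices choose their configurations independently, with probabilities proportional to the weights.

Let $B$ be the $d\times d$ block matrix whose $(i,j)$ block has size $a_i\times a_j$ and constant entry $y_{ij}/\sqrt{a_ia_j}$.
The marks at a vertex form an injection $\phi\colon I\to[t]$ for some $I\subseteq[t]$.
Since $a!=a^{a/2}$ for $a\in\{1,2\}$, we have
\[
R(x,y)=d!\sum_{I,\phi}\per(B^{I,\phi})\prod_{i\in I}\frac{\kappa x_{i\phi(i)}}2,
\]
where $B^{I,\phi}$ omits the row blocks in $I$ and the column blocks in $\phi(I)$.
Put $x_i=\frac12\sum_jx_{ij}$. Every row of $B$ in block $i$ has squared norm $1/d-x_i$.
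By Theorem~\ref{thm:CLL},
\[
R(x,y)\le d!\,d^{\,t-d/2}\sum_{I\subseteq[t]}\kappa^{|I|}\gamma_{d-2|I|}\prod_{i\in I}x_i\prod_{i\in[t]\setminus I}\Big(\frac1d-x_i\Big)\le d!\,d^{-d/2}\gamma_d=\gamma_d^2.
\]
Here we used that $\kappa^{|I|}\gamma_{d-2|I|}<\gamma_d$ for $I\ne\emptyset$, by~\eqref{eq:kappa} and Lemma~\ref{lem:gamma}.
If $x\ne0$, the term $I=\{i:x_i>0\}$ makes the second inequality strict.
If $x=0$, then equality in Theorem~\ref{thm:CLL} forces every entry of $B$ to be $1/d$.
So $R$ attains the value $\gamma_d^2$ at a single point, and there each vertex chooses a uniform unmarked configuration.

By compactness, totals outside a small neighbourhood of this point contribute $O(\e^{-cn})$ in~\eqref{eq:tilt}.
For totals inside the neighbourhood, the probability of not being typical is $O(\e^{-cn})$ by Chernoff's inequality.
This proves the second claim.

For the first claim, it remains to consider totals inside the neighbourhood with $x=0$.
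Write the entries of $B$ as $(1+s_{hl})/d$, and let $|s|^2$ be the mean of the $s_{hl}^2$.
The mean of $(1+s_{hl})^2$ along every row and column is one.
Hence the row and column sums of $s$ are $O(|s|^2)$, and the mean entry of $s$ is $-|s|^2/2$.
For a uniform permutation $\pi$ of $[d]$, we obtain
\[
\frac{R(0,y)}{\gamma_d^2}=\E\prod_{h=1}^d(1+s_{h\pi(h)})=1-\frac d2|s|^2+\frac{d}{2(d-1)}|s|^2+O(|s|^3)\le1-c|s|^2,
\]
as $d\ge3$. The matrix $N=(N_{ij})$ is a sum of $n$ tables, one from each vertex.
Let $D'$ be the dimension of the affine span of the possible tables.
Each table has probability $\Omega(1)$ in~\eqref{eq:tilt}, so the standard concentration function bound~\cite{Ess68} shows that each value of $N$ has probability $O(n^{-D'/2})$.
With $N^*=(a_ia_jn/d)$, the remaining sum is therefore
$O\big(n^{-D'/2}\sum_N\e^{-c|N-N^*|^2/n}\big)$.
This is $O(1)$, since $N$ ranges over a translate of a lattice of rank $D'$.
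\end{proof}

\subsection{Representations of at most exponential dimension}

\begin{proof}[Proof of Proposition~\ref{prop:exp}]
Write $f=f_F$, and let $m\le n/g$ be the number of cycles of $F$. Set $r=\lceil\log n\rceil$.
By Lemma~\ref{lem:young}(c), the number $q_u$ of cells of $\lambda^u$ outside its first $r$ rows and first $r$ columns is $o(n)$.
Choose a set $S$ with $q_u$ vertices in each mixed class $W_u$.
Let $\varphi$ be the component of $f$ of type $((\lambda^u)^\circ)_u$ for the group $\Gamma_S$.
The norm of $\varphi$ does not depend on the choice of $S$, because $f$ is invariant under relabelling.
So~\eqref{eq:schur} and Lemma~\ref{lem:young}(c) give
\begin{equation}\label{eq:pin}
\|f^{\bl}\|^2\le\e^{o(n)}\|\varphi\|^2.
\end{equation}

Partition the support of $f$ according to the number $h$ of frozen cycles and the numbers $b_j$ of vertices of class $\{j,j\}$ on them.
There are polynomially many parts. Fix one of them, say $\mathcal S$.
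The frozen cycles contain at most $\sum_jb_j+|S|$ vertices, so
\begin{equation}\label{eq:frozen}
n^h\le\kappa^{gh}\le\e^{o(n)}\kappa^{\sum_jb_j}.
\end{equation}
We claim that
\begin{align}
\E[f\one_{\mathcal S}\varphi^2]&\le\e^{o(n)}n^h\|\varphi\|^2,\label{eq:A}\\
\E[f\one_{\mathcal S}]&\le\e^{o(n)}\prod_{j=1}^t\binom{n_{\{j,j\}}}{b_j}\Big(\frac{b_j}{e_j}\Big)^{b_j}\Big(1-\frac{b_j}{e_j}\Big)^{e_j-b_j}.\label{eq:B}
\end{align}
Together with~\eqref{eq:frozen} and the Cauchy--Schwarz inequality on each part, these bounds give
\[
\|\varphi\|^2=\E[f\varphi]\le\e^{o(n)}\Psi(\bn)^{1/2}\|\varphi\|,
\]
and the proposition follows from~\eqref{eq:pin}.
Below we repeatedly use that $p!=n^p\e^{-o(n)}$ and $\binom{2n}{2p}=\e^{o(n)}$, uniformly for $p\le n/g$.

To prove~\eqref{eq:A}, let $V$ be a set of $m-h$ free vertices and let $H=\prod_u\Sym(V\cap W_u)$.
Then $|H|\ge n^{m-h}\e^{-o(n)}$.
By the branching rule, all diagrams occurring in $\varphi$ for the group $H$ lie in the union of the first $r$ rows and columns.
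There are at most $(2r)^p$ standard tableaux with $p$ cells and such a shape: for each entry, record its row if this is at most $r$, and its column otherwise.
Hence, for each pairing $A$, the function $\pi\mapsto\varphi(\pi A)$ lies in a translation-invariant subspace of $L^2(H)$ of dimension at most $(2r)^{2m}=\e^{o(n)}$.
In such a subspace, the square of any value of a function is at most the dimension times the mean square. Thus
\[
\varphi(A)^2\le\e^{o(n)}\E_{\pi\in H}\varphi(\pi A)^2.
\]

Let $\mathcal S_V$ be the set of pairings in which the vertices of $V$ lie on distinct cycles.
If $A\in\mathcal S_V$, then the path which leaves $v\in V$ through its unmoved point returns to its moved point without meeting $V$ on the way.
In $\pi A$, this path joins $v$ to $\pi(v)$.
So $\pi A\in\mathcal S_V$ only if $\pi$ is the identity.
It follows that $\E[\one_{\mathcal S_V}\varphi^2]\le\e^{o(n)}\|\varphi\|^2/|H|$.
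The $\e^{o(n)}$ sets $\mathcal S_V$ cover $\mathcal S$, and $f\le(2n)^m$, which gives~\eqref{eq:A}.

To prove~\eqref{eq:B}, take $A\in\mathcal S$, delete one pair from each cycle, and pair the $2m$ released points again within their colours.
This produces at least $n^m\e^{-o(n)}$ pairings $A'$.
The pairing $A$ is determined by $A'$ and the set of released points, since each of the $m$ paths must be closed up.
Every $A'$ has the following property $\mathcal B$: for each $j\le t$, there are $b_j$ vertices of class $\{j,j\}$ all but at most $2|S|+2m=o(n)$ of whose points are paired among themselves.
Therefore $\Prob(\mathcal S)\le\e^{o(n)}n^{-m}\Prob(\mathcal B)$, and so $\E[f\one_{\mathcal S}]\le\e^{o(n)}\Prob(\mathcal B)$.

In a uniform matching on $2e$ points, exactly $p=o(n)$ pairs leave a given set of $2b$ points with probability
\[
\binom{2b}p\binom{2e-2b}p\frac{p!\,M(2b-p)M(2e-2b-p)}{M(2e)}\le\e^{o(n)}\frac{M(2b)M(2e-2b)}{M(2e)}.
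\]
A union bound and~\eqref{eq:M} now give~\eqref{eq:B}.
\end{proof}

\subsection{Merging cycles}
We prove Proposition~\ref{prop:flat} by combining an $L^\infty$ bound with an $L^1$ bound.
Write $h=h(S,A)$ for the number of frozen cycles of $A$. The action of $\Gamma_S$ does not change these cycles.

\begin{lemma}\label{lem:sup}
Fix $\alpha>0$, and suppose that every mixed class has at least $2\alpha n$ free vertices.
If $F$ has cycle lengths $\ell_1\ge\dots\ge\ell_m\ge3$, then, with $C=C(\alpha)$,
\[
T_Sf_F(A)\le C^m\,m^{h}\prod_{i=2}^m\ell_i^2.
\]
In particular, $T_Sf_{C_n}\le C$.
\end{lemma}
\begin{proof}
By~\eqref{eq:f}, $f_F(A)$ is $b_n\prod_i(2\ell_i)$ times the number of length-preserving bijections from the cycles of $F$ to those of $A$.
There are at most $m^h$ ways to choose the preimages of the frozen cycles.
For a list $\mathbf L$ of lengths, let $p(\mathbf L)$ be the expected number of length-preserving bijections from $\mathbf L$ to the non-frozen cycles of a uniform element of the orbit $\Gamma_SA$.

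Suppose that $\mathbf L$ has at least two entries and that its smallest entry $\ell$ is at most $\alpha n$.
Take a free vertex $v$ on the corresponding cycle.
There are at least $\alpha n$ free vertices $v'$ of the same class on other cycles, and the transposition $(vv')$ merges the two cycles.
If the other cycle corresponds to the entry $L_i$, then $v$ and $v'$ are $\ell$ steps apart on the merged cycle, so there are at most $2(L_i+\ell)\le4L_i$ ways to undo the merge.
By double counting, $p(\mathbf L)\le(4/\alpha)\,p(\mathbf L')$ for some list $\mathbf L'$ obtained by adding $\ell$ to another entry.
We repeat this step for as long as possible.

If at least two entries remain, they all exceed $\alpha n$, so there are $O(1)$ of them and $p=O(1)$.
One of them is a sum of some of $\ell_2,\dots,\ell_m$, and hence $\prod_{i\ge2}\ell_i\ge\alpha n$.

If one entry remains, we claim that $p=O(n^{-1/2})$.
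Condition on the permutations of all classes other than $\{1,2\}$, and cut the free vertices of this class.
This gives paths whose ends have colour $1$ or $2$, and the ends of colour $1$ are glued to those of colour $2$ uniformly at random.
Expose the gluings one by one.
If some path has ends of both colours and $q>1$ gluings remain, expose the gluing at its end of colour $1$; this closes a cycle prematurely with probability $1/q$.
If there is no such path, any gluing creates one.
So this risk is taken at least at every second step, which proves the claim.

In both cases, $p(\mathbf L)\le C^mn^{-1/2}\prod_{i\ge2}\ell_i$ for the original list. Since $b_n\ell_1=O(\sqrt n)$, the lemma follows.
\end{proof}

For the $L^1$ bound, fix a typical profile $\bn$ with matrices $P$ and $P_0$.
Colour the edges of an oriented cycle of length $\ell$ with colours $j_1,\dots,j_\ell$, and choose a subset $S$ of its vertices.
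Give this configuration the weight
\[
\tau^{|S|}(1-\tau)^{\ell-|S|}\prod_{i\in\mathbb Z_\ell}P(j_i,j_{i+1}).
\]
The \emph{type} of a free vertex is the ordered pair of colours before and after it.
The free vertices cut the cycle into \emph{arcs}.
The \emph{inventory} of the configuration is the multiset of its arcs, where each arc is recorded with its colours, the positions of its vertices in $S$, and the types of its two ends.
If the cycle is frozen, its inventory is the single item consisting of the cycle with its colours and the set $S$.

Let $z_\ell$ be the resulting measure on inventories.
Its total mass is $\tr P^\ell\le k$, and its frozen part has mass $\tr P_0^\ell\le k\theta_0^\ell$.
We multiply measures by convolution with respect to the union of multisets, and set $z_F=\prod_iz_{\ell_i}$ if $F$ has cycle lengths $\ell_i$.
An inventory $I$ determines a profile and a number $h(I)$ of frozen cycles. Put $D=|U|-1$.

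\begin{lemma}\label{lem:inventory}
Let $x\ge1$.
\begin{enumerate}
\item[(a)] For a formal linear combination $\zeta=\sum_Fc_Fz_F$ over $2$-regular graphs on $n$ vertices, let $f_\zeta=\sum_Fc_Ff_F$. Then
\[
\E_{S,A}\big[x^h|T_Sf_\zeta(A)|\big]\le Cn^{D/2}\sum_{I\text{ of profile }\bn}x^{h(I)}|\zeta(I)|.
\]
\item[(b)] For $n/2\le L\le n$, the measure $z_L$ gives mass $O(n^{-D/2})$ to each profile.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $n'$ be the number of vertices in mixed classes.
For every edge-colouring with profile $\bn$ of an oriented $2$-regular graph, the product of the entries of $P$ equals
$\omega=2^{n-n'}\prod_un_u^{n_u}/\prod_j(2e_j)^{e_j}$.
The expected number of such colourings of a uniform pairing of degree two is
\[
Z_0=\frac{n!\,2^{n'}}{\prod_un_u!}\cdot\frac{\prod_jM(2e_j)}{M(2n)}.
\]
Stirling's formula gives $\omega Z_0=\Theta(n^{-D/2})$.
By double counting, for every isomorphism-invariant function $\xi$ of an edge-coloured graph,
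\begin{equation}\label{eq:double}
\E_{A\in\Omega(\bn)}[f_F(A)\xi(A)]=\frac1{Z_0}\sum_{\text{colourings of $F$ with profile }\bn}\xi.
\end{equation}

Call two pairs $(S,A)$ equivalent if they differ by the action of $\Gamma_S$ and a colour-preserving relabelling.
The function $T_Sf_F$ is constant on each equivalence class, and its integral over the class equals that of $f_F$.
The inventory determines the equivalence class, because any two ways of gluing the same arcs differ by an element of $\Gamma_S$.
By~\eqref{eq:double}, the integral of $T_Sf_\zeta$ over a class is thus $(\omega Z_0)^{-1}$ times the $\zeta$-measure of the corresponding inventories.
The triangle inequality gives (a).

For (b), note that from any colour the chain $P$ makes any given possible transition within three steps with probability $\Omega(1)$.
So the profiles with some entry below $cL$ have total mass $\e^{-\Omega(n)}$.
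Consider any other profile $\mathbf m$ on $L$ vertices, with its own quantities $P'$, $\omega'$ and $Z_0'$.
By~\eqref{eq:double} and Lemma~\ref{lem:sup} with $S=\emptyset$, the cycle $C_L$ has $O(Z_0')$ colourings with this profile.
Since $P$ is reversible, the product of its entries around the cycle is unchanged if the transition counts are symmetrised.
Gibbs' inequality then shows that this product is at most the corresponding product for $P'$, which is $\omega'$.
Hence $\mathbf m$ has mass $O(\omega'Z_0')=O(n^{-D/2})$.
\end{proof}

For a signed measure $\zeta$ on inventories, put $|\zeta|_x=\sum_Ix^{h(I)}|\zeta(I)|$. This norm is submultiplicative.
The error made by merging two cycles is $\Delta_{\ell,L}=z_\ell z_L-z_{\ell+L}$.

\begin{lemma}\label{lem:merge}
For $g\le\ell\le L$ and $1\le x\le n^2$, we have
$|\Delta_{\ell,L}|_x\le\e^{C\sqrt L}(\theta^\ell+\e^{-cL})+Cx\theta^\ell$.
\end{lemma}
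\begin{proof}
Since $x\theta^g\le1$ by~\eqref{eq:typ}, inventories with a frozen cycle contribute at most $Cx\theta^\ell$.
For any other inventory, let its \emph{skeleton} record only the length and the two end types of each arc.
Given the skeleton, the interiors of the arcs are independent, and they have the same laws under $z_\ell z_L$ as under $z_{\ell+L}$.
It therefore suffices to compare the measures on skeletons.
A skeleton is a partition of $\ell+L$ with boundedly many kinds of parts of each size, so there are $\e^{O(\sqrt L)}$ skeletons.
We show that each of them has $\Delta_{\ell,L}$-measure $O(\theta^\ell+\e^{-cL})$.

For types $\mathsf a=(j,j')$ and $\mathsf b=(i,i')$, the total weight of the arcs of length $s$ from $\mathsf a$ to $\mathsf b$, including their last vertex, is
\[
H_s(\mathsf a,\mathsf b)=P_0^{s-1}(j',i)\,(1-\tau)P(i,i')\le\theta_0^{s-1}.
\]
The matrix $\sum_sH_s$ is stochastic and irreducible.
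For complex numbers $\xi=(\xi_{\mathsf a,\mathsf b,s})$ of modulus one and $|y|<1/\theta_0$, define
\[
H_\xi(y)=\Big(\sum_{s\ge1}\xi_{\mathsf a,\mathsf b,s}H_s(\mathsf a,\mathsf b)y^s\Big)_{\mathsf a,\mathsf b},\qquad
\Phi_\xi(y)=\det(\mathrm{Id}-H_\xi(y)).
\]
Let $p_m(\xi)$ be the Fourier transform of the non-frozen part of $z_m$, as a measure on skeletons.
Then $|p_m(\xi)|\le k$, and decomposing a cycle into its arcs gives
\begin{equation}\label{eq:log}
\sum_{m\ge1}p_m(\xi)\frac{y^m}m=\sum_{q\ge1}\frac{\tr H_\xi(y)^q}q=-\log\Phi_\xi(y).
\end{equation}
By Fourier inversion, it is enough to prove that, uniformly in $\xi$,
\begin{equation}\label{eq:fourier}
|p_\ell(\xi)p_L(\xi)-p_{\ell+L}(\xi)|\le C(\theta^\ell+\e^{-cL}).
\end{equation}

We allow $P$ to range over the matrices of all real typical profiles.
The pairs $(\xi,P)$ then form a compact space in the product topology, and $\Phi_\xi$ depends continuously on them, locally uniformly in $y$.
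So it suffices to prove~\eqref{eq:fourier} in a neighbourhood of each pair.
Note that $\Phi_\xi$ has no zero with $|y|<1$, because there the absolute row sums of $H_\xi(y)$ are less than one.

If $\Phi_\xi$ has no zero on the unit circle, then nearby pairs have no zero in some closed disc of radius greater than one.
By~\eqref{eq:log} and Cauchy's estimate, they satisfy $|p_m|\le C\e^{-cm}$, and~\eqref{eq:fourier} follows.

Suppose instead that $H_\xi(y_0)v=v$ with $|y_0|=1$ and $v\ne0$.
Consider a coordinate of $v$ of largest modulus. Irreducibility and the equality case of the triangle inequality show that all coordinates have the same modulus, and that $\xi_{\mathsf a,\mathsf b,s}\,y_0^s\,v_{\mathsf b}=v_{\mathsf a}$ whenever $H_s(\mathsf a,\mathsf b)>0$.
Hence $H_\xi(y)$ is conjugate to $H_{\mathbf 1}(y/y_0)$, where $\mathbf 1$ denotes the constant phases.
As $p_m(\mathbf 1)=\tr P^m-\tr P_0^m$, equation~\eqref{eq:log} gives
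\[
\Phi_{\mathbf 1}(y)=\frac{\det(\mathrm{Id}-yP)}{\det(\mathrm{Id}-yP_0)}.
\]
By the choice of $\theta_0$, the only zero of $\Phi_\xi$ in $|y|\le1/\theta$ is therefore a simple zero at $y_0$.
By Rouch\'e's theorem, nearby pairs also have exactly one zero in this disc, say $1/\Lambda$ with $|\Lambda|\le1$, and their determinants are bounded away from zero on its boundary.
Differentiating~\eqref{eq:log} and applying the residue theorem gives $p_m=\Lambda^m+O(\theta^m)$.
This again implies~\eqref{eq:fourier}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:flat}]
The first claim follows from Lemma~\ref{lem:sup}.
For the second, let $L_0=Kg$ for a large integer constant $K$.
We expand $z_F$ by repeatedly \emph{merging} two cycles or \emph{halving} one cycle, using the identities
\[
z_\ell z_L=z_{\ell+L}+\Delta_{\ell,L},\qquad
z_m=z_{\lfloor m/2\rfloor}z_{\lceil m/2\rceil}-\Delta_{\lfloor m/2\rfloor,\lceil m/2\rceil}.
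\]
Each step creates two branches.
In the branch containing $\Delta$, we say that the step \emph{fails}; the factor $\Delta$ is kept, and the cycles involved take no further part.
Along every branch, we proceed as follows.
\begin{enumerate}
\item While some cycle is longer than $2L_0$, halve it.
\item Go through the cycles in order, maintaining a current cycle.
If there is no current cycle, the next cycle becomes current. Otherwise, merge the next cycle into the current one.
If the result is longer than $2L_0$, halve it, set one half aside and keep the other as current.
At the end, set the current cycle aside if its length is at least $L_0$, and leave it alone otherwise.
\item Repeatedly merge the two shortest of the cycles set aside.
\end{enumerate}
Every branch has at most $n$ steps, and the branch with no failure yields $z_n$.
The lengths at the start of stage~(3) lie in $[L_0,2L_0]$, and the ratio of the longest to the shortest stays at most two throughout that stage.

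Consider the term $\zeta$ of a branch with $j\ge1$ failures, of which $j_0$ occur in stages~(1) and~(3). Put $x=2j+2$.
Up to sign, $\zeta$ is a product of $j$ factors $\Delta$, at most one factor $z_L$ with $L<L_0$, and at most one factor $z_L$ for the final cycle of stage~(3).
It is a signed sum of $2^j$ monomials $z_{F'}$.
Each $F'$ has at most $x$ cycles, and the product of all its cycle lengths except the longest is at most $(4L_0)^{2j+1}n^{2j_0}$.
By Lemma~\ref{lem:sup}, for good $S$,
\begin{equation}\label{eq:Linf}
|T_Sf_\zeta|\le(\log n)^{Cj}n^{4j_0}x^h.
\end{equation}
We also claim that
\begin{equation}\label{eq:L1}
\E_{S,A}\big[x^h|T_Sf_\zeta|\big]\le C2^jn^{Dj_0}\prod|\Delta|_x,
\end{equation}
where the product is over the failures.
Note that $|z_L|_x=O(1)$ for all $L\ge g$.
If there is a final cycle of length at least $n/2$, then~\eqref{eq:L1} follows from the two parts of Lemma~\ref{lem:inventory}, as the frozen part of that cycle has exponentially small mass.
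Otherwise, either $j_0\ge1$ or $4L_0(j+1)\ge n/2$.
In both cases $n^{D/2}\le2^jn^{Dj_0}$, and part~(a) alone suffices.

Call a failure \emph{weak} if it is a merge of two cycles shorter than $L_0$.
By Lemma~\ref{lem:merge} and~\eqref{eq:typ}, for large enough $K$ we have
\begin{itemize}
\item $n^{D+4}|\Delta|_x\le n^{-3}$ in stages~(1) and~(3), where $L_0\le\ell\le L\le2\ell$;
\item $|\Delta|_x\le xn^{-2-c}$ for the other failures which are not weak, where $L_0\le L\le2L_0$;
\item $|\Delta|_x\le n^{-c}$ for weak failures.
\end{itemize}
The last two bounds use that $\e^{C\sqrt L}=n^{o(1)}$ for $L\le2L_0$.
If $j_1$ of the failures are not weak, then~\eqref{eq:Linf} and~\eqref{eq:L1} give, for large $n$,
\[
\|f_\zeta\|_*\le n^{-cj}(x/n)^{j_1}.
\]

A branch is determined by the times of its failures.
A weak failure can only occur within $K$ steps of the previous failure or of the start of stage~(2).
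So there are at most $\binom n{j_1}(K+1)^{j+1}$ branches with given $j$ and $j_1$.
By the triangle inequality,
\[
\|f_F-f_{C_n}\|_*\le\sum_{j\ge1}(K+1)^{j+1}n^{-cj}\sum_{j_1\ge0}\frac{(2j+2)^{j_1}}{j_1!}=O(n^{-c}).\qedhere
\]
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:tv}}\label{sec:fixed}

\begin{proof}[Proof of Theorem~\ref{thm:tv}]
Define $\kappa$ by $1/\log\kappa=(1+\eps/2)c_d^+$.
Then~\eqref{eq:kappa} holds, and $F_1,\dots,F_t$ are admissible for large $n$.
A pairing with density $Y(f_{F_1},\dots,f_{F_t})$ projects to the union of independent random copies of $F_1,\dots,F_t$ and, for odd $d$, a random perfect matching.
By Proposition~\ref{prop:main}, the law of this multigraph changes by $O(n^{-c})$ in total variation when every $F_i$ is replaced by $C_n$.
Both multigraphs are simple with probability $\Omega(1)$ by Theorem~\ref{thm:HLMPW}(c), so the bound survives conditioning on simplicity.
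Contiguity now follows from Theorem~\ref{thm:classical}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first distribution in Theorem~\ref{thm:tv} is supported on graphs which decompose into $F_1,\dots,F_t$, so part~(a) follows from contiguity.

For part~(b), we may assume that $\ell\ge3$ divides $n$.
A $C_\ell$-factor has $(2\ell)^{n/\ell}(n/\ell)!\ge(2n/\e)^{n/\ell}$ automorphisms.
By~\eqref{eq:f} and~\eqref{eq:Z}, the expected number of decompositions of a uniform pairing into $C_\ell$-factors is
\[
O\big(\gamma_d^n\,n^{t/2}\,(2n/\e)^{-tn/\ell}\big).
\]
This is $o(1)$ when $\ell\le(1-\eps)t\log n/\log\gamma_d$. Since the pairing is simple with probability $\Omega(1)$, the claim follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:growing}}\label{sec:growing}

Let $n$ and $d$ be as in Theorem~\ref{thm:growing}, and let $(M_1,\dots,M_d)$ be a uniform tuple of edge-disjoint perfect matchings of $K_n$.
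We arrange the matchings into groups of bounded size and apply Theorem~\ref{thm:main} to each group.
The few groups for which this fails are repaired with the help of the next lemma.

\begin{lemma}\label{lem:cov}
Let $I,J\subseteq[d]$ have bounded size and satisfy $|I\cap J|\le1$.
Let $\mathcal A$ and $\mathcal B$ be events determined by $(M_i)_{i\in I}$ and $(M_j)_{j\in J}$, respectively, both invariant under relabelling the vertices.
Then $\Prob(\mathcal A\cap\mathcal B)=\Prob(\mathcal A)\Prob(\mathcal B)+O(n^{-1/2})$.
\end{lemma}
\begin{proof}
Let $\Prob_0$ refer to independent uniform matchings, and let $\mathcal D_I$ be the event that those indexed by $I$ are edge-disjoint.
By Theorem~\ref{thm:HLMPW}(b), we may replace $\Prob$ by $\Prob_0(\,\cdot\mid\mathcal D_{I\cup J})$.
Let $p$ be the probability that two independent matchings are edge-disjoint.

The functions of mean zero on perfect matchings contain no copy of the trivial representation of $\Sym([n])$.
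They contain no copy of the sign representation either, as each matching is fixed by a transposition.
By Lemmas~\ref{lem:mult} and~\ref{lem:young}(a), the kernel $\one_{M\cap M'=\emptyset}-p$ has operator norm $O(n^{-1/2})$.

For $i\in I\setminus J$ and $j\in J\setminus I$, the condition $M_i\cap M_j=\emptyset$ is the only one in $\mathcal A\cap\mathcal B\cap\mathcal D_{I\cup J}$ involving both $M_i$ and $M_j$.
Replacing its indicator by $p$, for one such pair at a time, gives
\[
\Prob_0(\mathcal A\cap\mathcal B\cap\mathcal D_{I\cup J})=p^{|I\setminus J||J\setminus I|}\,\Prob_0(\mathcal A\cap\mathcal D_I\cap\mathcal B\cap\mathcal D_J)+O(n^{-1/2}).
\]
The events $\mathcal A\cap\mathcal D_I$ and $\mathcal B\cap\mathcal D_J$ are independent under $\Prob_0$.
Indeed, they are independent given the common matching, if there is one, and by invariance their conditional probabilities do not depend on it.
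The same identity holds with $\mathcal A$ and $\mathcal B$ omitted, and $\Prob_0(\mathcal D_{I\cup J})=\Omega(1)$ by Theorem~\ref{thm:HLMPW}(c).
Dividing the two identities completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growing}]
By Theorem~\ref{thm:HLMPW}(a), it suffices to decompose $M_1\cup\dots\cup M_d$ whp.
Choose an even constant $d_0\ge4$ such that $c^+_{a}<\eps/2$ for all $a\ge d_0$.
Partition $[d]$ into blocks $B_1,\dots,B_m$, all of size $d_0$ except the last, whose size lies in $[d_0,2d_0)$. Then $\omega(1)=m\le n^{1/10}$.
Assign $\lfloor|B_i|/2\rfloor$ of the prescribed factors to block $i$.
A set of $|B_i|$ indices is \emph{$i$-good} if the union of the corresponding matchings decomposes into these factors.
By Theorems~\ref{thm:main}, \ref{thm:classical} and~\ref{thm:HLMPW}(b), each such set is $i$-good with probability $1-o(1)$, uniformly.
Call block $i$ \emph{bad} if $B_i$ is not $i$-good. By Markov's inequality, whp there are $o(m)$ bad blocks.

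A \emph{trial} for block $i$ consists of $|B_i|$ other blocks, its \emph{helpers}, and exchanges each element of $B_i$ with an element of a different helper.
It \emph{succeeds} if all $|B_i|+1$ modified blocks are good for their indices.
For each $i$, fix $q=\lfloor(m-1)/(2d_0)\rfloor$ trials with disjoint sets of helpers.

Fix $i$ and one of the $|B_i|+1$ roles in a trial: either block $i$ itself, or the helper receiving a given element of $B_i$.
The modified blocks playing this role in two different trials share at most one index.
By Lemma~\ref{lem:cov}, the number of them which are not good has mean $o(m)$ and variance $o(m)+O(m^2n^{-1/2})=o(m)$.
By Chebyshev's inequality, it exceeds $q/(4d_0)$ with probability $o(1/m)$.
A union bound shows that whp every block has at least $q/2$ successful trials.

Now treat the bad blocks in turn.
For each of them, carry out a successful trial whose helpers are neither bad nor used before.
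This is possible because only $o(m)$ blocks are ever excluded, and each excludes at most one trial for the given block.
Afterwards every block is good, which gives the required decomposition.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

The main problem left open is Conjecture~\ref{conj}.
The condition $\kappa^2\beta<1$ in our proof has a natural interpretation.
Planting a $C_\ell$-factor adds $n/\ell$ cycles of length $\ell$, while the square root of the expected number of such cycles is roughly $(d-1)^{\ell/2}$.
This suggests that contiguity fails for $\ell<(2-\eps)\log n/\log(d-1)$, although we have not proved it.
A proof of the conjecture would then have to condition on numbers of cycles of logarithmic length.

Girth is the right parameter when all cycles have about the same length, but a factor with only a few shorter cycles should often be allowed too.
It would be interesting to characterise the lists of factors which occur whp.
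Finally, for growing degrees we expect girth $C\log n/\log d$ to suffice in Theorem~\ref{thm:growing}, for both parities of $n$.
Grouping the matchings into blocks of bounded size does not reach this bound.

\begin{thebibliography}{99}

\bibitem{AH26} K.~Adler and S.~Haber, \emph{The number of cycles in a random 2-factor of a random regular graph}, arXiv:2611.24574.

\bibitem{CLL06} E.~Carlen, E.~H. Lieb and M.~Loss, \emph{An inequality of Hadamard type for permanents}, Methods Appl. Anal. \textbf{13} (2006), 1--17.

\bibitem{Ess68} C.-G. Esseen, \emph{On the concentration function of a sum of independent random variables}, Z. Wahrsch. Verw. Gebiete \textbf{9} (1968), 290--308.

\bibitem{Gam06} A.~Gamburd, \emph{Poisson--Dirichlet distribution for random Belyi surfaces}, Ann. Probab. \textbf{34} (2006), 1827--1848.

\bibitem{GJKKO} S.~Glock, F.~Joos, J.~Kim, D.~K\"uhn and D.~Osthus, \emph{Resolution of the Oberwolfach problem}, J. Eur. Math. Soc. \textbf{23} (2021), 2511--2547.

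\bibitem{Gow08} W.~T. Gowers, \emph{Quasirandom groups}, Combin. Probab. Comput. \textbf{17} (2008), 363--387.

\bibitem{GJKW} C.~Greenhill, S.~Janson, J.~H. Kim and N.~C. Wormald, \emph{Permutation pseudographs and contiguity}, Combin. Probab. Comput. \textbf{11} (2002), 273--298.

\bibitem{HLMPW} L.~Hollom, L.~Lichev, A.~Mond, J.~Portier and Y.~Wang, \emph{Monotonicity and decompositions of random regular graphs}, arXiv:2505.22875.

\bibitem{Jan95} S.~Janson, \emph{Random regular graphs: asymptotic distributions and contiguity}, Combin. Probab. Comput. \textbf{4} (1995), 369--405.

\bibitem{KLW17} J.~Kahn, E.~Lubetzky and N.~Wormald, \emph{Cycle factors and renewal theory}, Comm. Pure Appl. Math. \textbf{70} (2017), 289--339.

\bibitem{KS22} P.~Keevash and K.~Staden, \emph{The generalised Oberwolfach problem}, J. Combin. Theory Ser. B \textbf{152} (2022), 281--318.

\bibitem{KW01} J.~H. Kim and N.~C. Wormald, \emph{Random matchings which induce Hamilton cycles, and Hamilton decompositions of random regular graphs}, J. Combin. Theory Ser. B \textbf{81} (2001), 20--44.

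\bibitem{McK85} B.~D. McKay, \emph{Asymptotics for symmetric 0-1 matrices with prescribed row sums}, Ars Combin. \textbf{19A} (1985), 15--25.

\bibitem{MRRW97} M.~Molloy, H.~Robalewska, R.~W. Robinson and N.~C. Wormald, \emph{1-factorizations of random regular graphs}, Random Structures Algorithms \textbf{10} (1997), 305--321.

\bibitem{Rob96} H.~Robalewska, \emph{2-factors in random regular graphs}, J. Graph Theory \textbf{23} (1996), 215--224.

\bibitem{RW94} R.~W. Robinson and N.~C. Wormald, \emph{Almost all regular graphs are Hamiltonian}, Random Structures Algorithms \textbf{5} (1994), 363--374.

\bibitem{Sag01} B.~E. Sagan, \emph{The symmetric group}, 2nd ed., Springer, 2001.

\bibitem{SX91} P.~Sarnak and X.~Xue, \emph{Bounds for multiplicities of automorphic representations}, Duke Math. J. \textbf{64} (1991), 207--227.

\bibitem{Wor99} N.~C. Wormald, \emph{Models of random regular graphs}, Surveys in Combinatorics, 1999, London Math. Soc. Lecture Note Ser. \textbf{267}, Cambridge Univ. Press, 1999, 239--298.

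\end{thebibliography}

\end{document}
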